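\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Excluding a tree of radius two and a complete\\ multipartite graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kierstead and Penrice proved the Gy\'arf\'as-Sumner conjecture for trees of radius two. Scott and Seymour strengthened this as
follows: if $H$ is such a tree and $d$ is fixed, then a graph with no induced copy of $H$, and no complete $d$-partite subgraph with
parts of size $t$, has chromatic number bounded by a polynomial in $t$. We give a short proof of their theorem, using no outside
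result except Ramsey's theorem. The templates of the earlier proofs are replaced by nearly dominating sets, which are found by
maximizing a simple potential. The proof also gives a better bound, $(dt)^{cd^2}$ with $c$ depending only on $H$; the earlier bound was
doubly exponential in $d$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$, and call $G$
{\em $H$-free} when none of its induced subgraphs is a copy of $H$. Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} independently
proposed:

\begin{thm}\label{GS}
{\bf Conjecture: }If $H$ is a forest, then the chromatic number of $H$-free graphs is bounded by a function of their clique number.
\end{thm}

The conjecture is still open; see~\cite{survey} for background and~\cite{BB} for recent progress. One of the main known cases is due to
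Kierstead and Penrice~\cite{KP}, who extended a theorem of Gy\'arf\'as, Szemer\'edi and Tuza~\cite{GST} about triangle-free graphs:

\begin{thm}\label{KP}
Conjecture \ref{GS} holds whenever $H$ is a tree of radius two.
\end{thm}

It is not known whether the function in \ref{KP} can be a polynomial. Even for the five-vertex path this was shown only recently, by
Nguyen~\cite{nguyen}. Polynomial bounds are available, however, in terms of some related parameters. Let $K_d(t)$ be the complete
$d$-partite graph whose parts all have size $t$, and let $\tau_d(G)$ be the greatest $t\ge 0$ for which $K_d(t)$ is a subgraph of $G$,
induced or not. Scott, Seymour and Spirkl~\cite{poly1} dealt with $d=2$:

\begin{thm}\label{biclique}
If $H$ is a forest, then the chromatic number of $H$-free graphs $G$ is bounded by a polynomial in $\tau_2(G)$.
\end{thm}

For trees of radius two, Scott and Seymour~\cite{poly5} extended this to every $d$:

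\begin{thm}\label{SS}
Let $H$ be a tree of radius two and let $d\ge 1$ be an integer. Then some polynomial $f$ satisfies $\chi(G)\le f(\tau_d(G))$ for all
$H$-free graphs $G$.
\end{thm}

This contains \ref{KP}, because $\tau_d(G)=0$ when $d>\omega(G)$. Nguyen, Scott and Seymour~\cite{poly8} later reached the same
conclusion for paths and brooms, and conjectured it for all forests.

The proof of \ref{SS} in~\cite{poly5}, which is the only one we know of, is long. It starts from \ref{biclique}, proves two
Ramsey-type lemmas, builds a sequence of ``templates'' around large complete multipartite subgraphs, and then improves that sequence in
eight stages. Our purpose is to give a short proof that needs none of this, not even \ref{biclique}.

Let $H_s$ be the rooted tree in which the root has $s$ children, and each of these has $s$ children, all leaves. We will prove:

\begin{thm}\label{main}
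Let $s\ge 2$ and $d,t\ge 1$ be integers. If $G$ is $H_s$-free and $\tau_d(G)<t$, then
$$\chi(G)\le (dt)^{100s^3d^2}.$$
\end{thm}

A tree of radius two is an induced subgraph of $H_s$ once $s$ is large enough, so \ref{SS} follows by putting $t=\tau_d(G)+1$. The bound
in~\cite{poly5} is doubly exponential in $d$, so \ref{main} is also a quantitative improvement. For instance, $t=1$ and $d=\omega(G)+1$
give \ref{KP} with the bound $2^{O(\omega^2\log\omega)}$, where $\omega=\omega(G)\ge 2$. We have not tried to optimize the constants.

There are three steps, which can be read independently of each other.
\begin{itemize}
\item Every set $X$ of vertices has a {\em net}: a subset $Z$ such that each vertex of $X$ has few neighbours in $Z$, and few neighbours
that $Z$ does not dominate (section~\ref{sec:nets}).
\item If every set has a net, and every neighbourhood has small chromatic number, then so does the whole graph
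(section~\ref{sec:colour}).
\item The vertices whose neighbourhoods have large chromatic number induce a subgraph with small chromatic number, and so they can be
set aside (section~\ref{sec:local}).
\end{itemize}

Several ingredients come from earlier work. The induction on $d$, through common neighbourhoods of $t$ vertices, is as
in~\cite{poly5,poly8}. Lemma \ref{private} is an easier relative of the first Ramsey-type lemma of~\cite{poly5}. In
section~\ref{sec:colour} we keep one device from the template method~\cite{KP,poly5}: each vertex is assigned to the first of a list of
small sets in which it has many neighbours, and the resulting classes are separated by colouring digraphs of small outdegree.
Atminas~\cite{atminas} studied how far a few neighbourhoods can cover all the others in a bipartite graph with an excluded star forest,
which is a local form of the net property; and the potential in \ref{net} is a weighted version of the ``differential''
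of~\cite{differential}. Finally, step (1) in the proof of \ref{local} is taken from~\cite{poly8} (see also~\cite{NO}), and growing a
tree while avoiding the few vertices that nearly cover a set of candidates is an idea from~\cite{poly1}. As far as we know, the
statements \ref{net}, \ref{colour} and \ref{local} are new.

For a vertex $v$, let $N(v)$ be its set of neighbours and let $N[v]=N(v)\cup\{v\}$. Its {\em non-neighbours} are the vertices outside
$N[v]$. For $X\subseteq V(G)$, let $N[X]=\bigcup_{x\in X}N[x]$, and let $\chi(X)$ be the chromatic number of the induced subgraph
$G[X]$. A vertex outside $X$ is {\em complete} to $X$ if it is adjacent to all of $X$, and {\em anticomplete} to $X$ if it is adjacent
to none of $X$. A set is complete (or anticomplete) to $X$ if all its members are. A {\em $j$-set} is a set of size $j$.

\section{Two standard lemmas}

The first is Ramsey's theorem, in a weak form of the bound $\binom{w+s-2}{s-1}$ of Erd\H{o}s and Szekeres~\cite{ES}.

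\begin{thm}\label{ramsey}
For integers $w,s\ge 2$, a graph with at least $w^s$ vertices has a clique of size $w$ or a stable set of size $s$.
\end{thm}

A {\em colouring} of a digraph means a proper colouring of its underlying graph, with loops ignored.

\begin{thm}\label{digraph}
A digraph with all outdegrees at most $r$ has a colouring with $2r+1$ colours.
\end{thm}
\Proof
If there are $n\ge 1$ vertices then there are at most $rn$ edges, so some vertex is incident with at most $2r$ of them. Colour the other
vertices by induction, and this one last.~\bbox

It is convenient to name the assumptions under which we will usually work.

\begin{thm}\label{hyp}
{\bf Standing hypothesis: }$s,d\ge 2$ and $t\ge 1$ are integers, $w=dt$, and $G$ is an $H_s$-free graph with $\tau_d(G)<t$.
\end{thm}

These assumptions pass to induced subgraphs of $G$. They imply that $G$ has no clique of size $w$, and so, by \ref{ramsey}, every set of
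$w^s$ vertices includes a stable $s$-set.

\section{Private neighbours and nets}\label{sec:nets}

If $a\in Y\subseteq V(G)$, a {\em $Y$-private neighbour} of $a$ is a neighbour of $a$ that is not in $N[Y\setminus\{a\}]$.

\begin{thm}\label{private}
Assume \ref{hyp}, and let $m=w^{2s^3d}$. Let $v\in Y\subseteq V(G)$, and suppose that each vertex in $Y\cap N(v)$ has at least $m$
$Y$-private neighbours. Then $|Y\cap N(v)|<m$.
\end{thm}
\Proof
Let $A=Y\cap N(v)$, and for $a\in A$ let $L_a$ be the set of $Y$-private neighbours of $a$. These sets are disjoint from each other and
from $Y$. Suppose that $|A|\ge m$, and put $q=w^{2s^2}$, so that $m\ge q^{s+d}$. We carry out $s+d$ rounds. Each round shrinks $A$, and
the sets $L_a$ for the vertices $a$ remaining in $A$, by a factor of at most $q$. Thus all these sets have size at least $q$ whenever a
round begins.

A round goes as follows. Some $a\in A$ has at least $|A|/w$ non-neighbours in $A$, since otherwise, as $|A|\ge w^2$, we could pick a
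clique of size $w$ greedily. Choose $w^s$ disjoint $t$-subsets of $L_a$, and let $U$ be their union; so $|U|\le w^{s+1}$. Call these
$t$-sets {\em red options}, and call the stable $s$-subsets of $U$ {\em blue options}. The number of options is at most
$w^s+w^{s(s+1)}\le q/w$. Say that a vertex {\em fits} a red option if it is complete to it, and fits a blue option if it is
anticomplete to it.

Every vertex outside $U$ fits some option: if it fits no red option, then it has at least $w^s$ non-neighbours in $U$, and these include
a stable $s$-set. By two applications of the pigeonhole principle, there are an option $Q$ and a set $A'\subseteq A$ of at least $|A|/q$
non-neighbours of $a$, such that for each $a'\in A'$, at least $|L_{a'}|/q$ vertices of $L_{a'}$ fit $Q$. Record the pair $(a,Q)$,
replace $A$ by $A'$, and for each $a'\in A'$ keep only the vertices of $L_{a'}$ that fit $Q$. This ends the round.

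We obtain pairs $(a_1,Q_1),\ldots,(a_{s+d},Q_{s+d})$, where the $a_i$ are distinct, pairwise nonadjacent neighbours of $v$, and $Q_i$
consists of $Y$-private neighbours of $a_i$. Each $Q_i$ is either red and complete to all later $Q_j$, or blue and anticomplete to all
later $Q_j$. If $d$ of them are red, then $G$ contains $K_d(t)$. Otherwise $s$ of them are blue, and together with the corresponding
vertices $a_i$ and with $v$ they induce $H_s$. Both outcomes are impossible.~\bbox

Let $X\subseteq V(G)$. A {\em $k$-net for $X$} is a set $Z\subseteq X$ such that every vertex of $X$ has at most $k$ neighbours in $Z$,
and at most $k$ neighbours in $V(G)\setminus N[Z]$.

\begin{thm}\label{net}
Assume \ref{hyp}, and let $m=w^{2s^3d}$. Then every $X\subseteq V(G)$ has a $2m$-net.
\end{thm}
\Proof
For $Y\subseteq X$ define
$$\phi(Y)=|N[Y]|-2m|Y|,$$
and choose $Z\subseteq X$ with $\phi(Z)$ maximum. Let $x\in X$, and put $Y=Z\cup\{x\}$. Since $\phi(Y)\le\phi(Z)$, the vertex $x$ has at
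most $2m$ neighbours outside $N[Z]$.

Note also that $\phi(Y)\ge\phi(Z)-2m$. As long as some $a\in Y\cap N(x)$ has fewer than $m$ $Y$-private neighbours, delete such a vertex
$a$ from $Y$. Since $a\in N[x]$, only its private neighbours are lost from $N[Y]$, and so $\phi(Y)$ increases by more than $m$. By the
choice of $Z$, this happens at most once. When the process stops, \ref{private} gives $|Y\cap N(x)|<m$. Hence $x$ has at most $m$
neighbours in $Z$.~\bbox

\section{Colouring with nets}\label{sec:colour}

No tree is mentioned in this section. We use nets in two ways: first to find a set $Z$ in which every vertex that matters has many, but
not too many, neighbours; and then inside each neighbourhood. This lets us label the vertices with members of $Z$, in such a way that
only a few labels appear on any neighbourhood.

\begin{thm}\label{colour}
Let $k\ge 5$ and $\kappa\ge 1$ be integers, and let $G$ be a graph with $\omega(G)\le k$. Suppose that every subset of $V(G)$ has a
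$k$-net, and that $\chi(N(v))\le\kappa$ for every vertex $v$. Then $\chi(G)\le k^{30}\kappa$.
\end{thm}
\Proof
We begin by constructing $Z$.

\claim{1}{There are disjoint sets $X,Z\subseteq V(G)$ such that $\chi(V(G)\setminus X)\le k^3(k+1)$, and every vertex of $X$ has at
least $k^3$ and at most $k^4$ neighbours in $Z$.}
Let $X_0=V(G)$. For $i=1,\ldots,k^3$, let $Z_i$ be a $k$-net for $X_{i-1}$, and let $X_i$ be the set of vertices in
$X_{i-1}\setminus Z_i$ with a neighbour in $Z_i$. The set $X_{i-1}\setminus X_i$ is the union of $Z_i$ and $X_{i-1}\setminus N[Z_i]$.
These two sets are anticomplete, and each induces a subgraph with maximum degree at most $k$; so $\chi(X_{i-1}\setminus X_i)\le k+1$.
Let $X=X_{k^3}$, and let $Z$ be the union of the disjoint sets $Z_i$. Each vertex of $X$ has between $1$ and $k$ neighbours in each
$Z_i$, and (1) follows.

\bigskip

For each $v\in V(G)$, take a $k$-net for $(X\cap N(v))\cup\{v\}$, and let $S_v$ be this net with $v$ removed, if present. Then
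$S_v\subseteq X$ and $|S_v|\le k$. Moreover, for every $u\in X\cap N[v]$, the set
$$E(u,v)=N(u)\setminus N[S_v\cup\{v\}]$$
has size at most $k$.

Say that $z,z'\in Z$ are {\em linked} if $z'\in N[S_z]$ and $z\in N[S_{z'}]$. This relation is symmetric. Let $C_z$ be the set of
vertices of $Z$ linked with $z$. Since $S_z\subseteq X$, it follows from (1) that $|C_z|\le k^5$.

\claim{2}{For each $u\in X$ there exists $z\in Z$ such that $u$ has more than $k$ neighbours in $C_z$.}
Suppose this fails for $u$, and let $T=Z\cap N(u)$. Form a digraph on $T$, with an edge from $z$ to $z'$ whenever
$z'\in C_z\cup E(u,z)$. Its outdegrees are at most $2k$, so by \ref{digraph} it has a colouring with $4k+1$ colours. Let $z,z'$ be
distinct and have the same colour. Then $z'\notin E(u,z)$ and $z\notin E(u,z')$, so if $z,z'$ were nonadjacent in $G$, they would be
linked. But $z'\notin C_z$. Thus every colour class is a clique of $G$, and $k^3\le|T|\le(4k+1)k$. This is false for $k\ge5$, so (2)
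holds.

\bigskip

Fix a linear order of $Z$. For $u\in X$, let $p(u)$ be the first $z\in Z$ such that $u$ has more than $k$ neighbours in $C_z$.

\claim{3}{For each $y\in X$, the function $p$ takes at most $k^{11}$ values on $X\cap N[y]$.}
Let $W=Z\cap N[S_y\cup\{y\}]$; by (1), $|W|\le(k+1)k^4\le k^6$. If $u\in X\cap N[y]$, then some neighbour $c$ of $u$ in $C_{p(u)}$ is not
in $E(u,y)$, and therefore $c\in W$. By symmetry, $p(u)\in C_c$. So all the values lie in $\bigcup_{c\in W}C_c$, which gives (3).

\bigskip

Now we choose three colourings.
\begin{itemize}
\item Let $D_1$ be the digraph on $X$ with an edge from $u$ to $u'$ whenever $u'\in E(u,c)$ for some $c\in Z\cap N(u)$. Its outdegrees
are at most $k^4\cdot k$, so it has a colouring $\alpha$ with $3k^5$ colours.
\item Let $D_2$ be the digraph on $Z$ with an edge from $z$ to $p(u')$ whenever $u'\in X\cap N[S_c]$ for some $c\in C_z$. By (3) its
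outdegrees are at most $k^5\cdot k\cdot k^{11}$, so it has a colouring $\beta$ with $3k^{17}$ colours.
\item Each set $p^{-1}(z)$ is covered by the neighbourhoods of the at most $k^5$ vertices in $C_z$. So there is a map
$\gamma:X\to\{1,\ldots,k^5\kappa\}$ that properly colours each $G[p^{-1}(z)]$.
\end{itemize}
We claim that $u\mapsto(\alpha(u),\beta(p(u)),\gamma(u))$ is a proper colouring of $G[X]$. Let $u,u'\in X$ be adjacent. If $p(u)=p(u')$
then $\gamma(u)\ne\gamma(u')$; so we may assume that $z=p(u)$ is earlier than $p(u')$. Then $u$ has more than $k$ neighbours in $C_z$,
and $u'$ has at most $k$. Hence some $c\in C_z$ is adjacent to $u$ and not to $u'$, and $c\ne u'$ because $X\cap Z=\emptyset$. By the
definition of $E(u,c)$, either $u'\in E(u,c)$ or $u'\in N[S_c]$. In the first case $\alpha(u)\ne\alpha(u')$, and in the second
$\beta(p(u))\ne\beta(p(u'))$, as required.

Consequently $\chi(G)\le k^3(k+1)+9k^{27}\kappa\le k^{30}\kappa$.~\bbox

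\section{Neighbourhoods with large chromatic number}\label{sec:local}

Induction on $d$ controls the common neighbourhood of $t$ vertices, whereas \ref{colour} asks us to control the neighbourhood of one
vertex. The next result bridges this gap.

\begin{thm}\label{local}
Assume \ref{hyp}. Let $\ell\ge st$ be an integer, and suppose that for every $t$-set $T\subseteq V(G)$, the set of vertices complete to
$T$ has chromatic number at most $\ell$. Let $B$ be the set of vertices $a$ with $\chi(N(a))>4\ell w^{s^2+s}$. Then
$\chi(B)\le s^2w^{s^2+2}$.
\end{thm}
\Proof
Say that a vertex $x$ {\em swamps} a set $X\subseteq V(G)$ if $\chi(X)\ge4\ell$ and $\chi(X\setminus N[x])<\chi(X)/w$. If $x$ does not
swamp $X$, we call the replacement of $X$ by $X\setminus N[x]$ a {\em safe deletion}. For $a\in B$, any set obtained from $N(a)$ by at
most $s^2+s$ safe deletions still has chromatic number at least $4\ell$.

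\claim{1}{Every set $X$ is swamped by fewer than $t$ vertices.}
Suppose that all members of a $t$-set $T$ swamp $X$. Each vertex of $X$ is in $T$, or is complete to $T$, or is in $X\setminus N[x]$ for
some $x\in T$. Hence
$$\chi(X)<t+\ell+t\chi(X)/w\le 2\ell+\chi(X)/2\le\chi(X),$$
which is absurd. So (1) holds.

\bigskip

By (1) and \ref{digraph}, we can partition $B$ into at most $2t-1\le w$ classes, so that no vertex swamps the neighbourhood of another
vertex of its own class. Let $n=s^2w^{s^2+1}$. It is enough to show that each class induces a subgraph with maximum degree less than
$n$. Suppose then that some $v\in B$ has a set $A$ of $n$ neighbours in its own class.

\claim{2}{There are distinct, pairwise nonadjacent $a_1,\ldots,a_s\in A$ such that, for each $i$, the set
$$X_i=N(a_i)\setminus N[\{v\}\cup\{a_j:j\ne i\}]$$
is obtained from $N(a_i)$ by $s$ safe deletions.}
Call a sequence $(a_1,\ldots,a_s)\in A^s$ {\em bad} if, for some distinct $i,j$, the vertex $a_j$ swamps
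$$N(a_i)\setminus N[\{v\}\cup\{a_h:h<j,\ h\ne i\}].$$
This set does not depend on $a_j$, so by (1) there are fewer than $s^2tn^{s-1}$ bad sequences. On the other hand, every $w^s$-subset of
$A$ includes a stable $s$-set. By double counting, the number of stable $s$-subsets of $A$ is at least
$$\binom{n}{s}\Big/\binom{w^s}{s}\ge\left(\frac{n}{w^s}\right)^s=s^2wn^{s-1}.$$
So the members of some stable $s$-subset form a sequence that is not bad. Since $v$ does not swamp any $N(a_i)$, this sequence
satisfies (2).

\bigskip

Now choose $s$ vertices from each of $X_1,\ldots,X_s$, one at a time. At each step, choose a vertex $b$ in the required set that swamps
none of the current sets $X_1,\ldots,X_s$, and then delete $N[b]$ from all of them. Each $X_i$ arises from $N(a_i)$ by at most $s+s^2$
safe deletions, so it always has at least $4\ell>st$ vertices, and by (1) a suitable $b$ always exists. The $s^2$ chosen vertices are
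distinct and pairwise nonadjacent. Together with $v,a_1,\ldots,a_s$ they induce $H_s$, contrary to \ref{hyp}.~\bbox

It remains to put the three steps together. Here is \ref{main} again.

\begin{thm}\label{main2}
Let $s\ge 2$ and $d,t\ge 1$ be integers. If $G$ is $H_s$-free and $\tau_d(G)<t$, then $\chi(G)\le (dt)^{100s^3d^2}$.
\end{thm}
\Proof
We use induction on $d$. When $d=1$, the graph has fewer than $t$ vertices. So let $d\ge2$ and $w=dt$; then \ref{hyp} holds. Put
$\ell=w^{100s^3(d-1)^2}\ge st$. The vertices complete to a given $t$-set induce a subgraph that does not contain $K_{d-1}(t)$, and by
induction its chromatic number is at most $\ell$. Thus \ref{local} applies; let $B$ be as defined there.

By \ref{net}, applied to $G\setminus B$, this graph satisfies the hypotheses of \ref{colour} with $k=2w^{2s^3d}$ and
$\kappa=4\ell w^{s^2+s}$. Write $r=w^{s^3d}$. Since $s,d,w\ge2$, we have $k\le r^3$, $\kappa\le r\ell$ and $s^2w^{s^2+2}\le r$. Therefore
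$$\chi(G)\le\chi(B)+k^{30}\kappa\le r+r^{91}\ell\le r^{100}\ell=w^{100s^3(d+(d-1)^2)}\le w^{100s^3d^2}.$$
This completes the induction, and with it the proofs of \ref{main} and \ref{SS}.~\bbox

\end{document}
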